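\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\e{\varepsilon}
\def\II{\mathrm{II}}

\begin{document}

\title[The relative overdetermined torsion problem]{A short proof of bifurcation for the relative overdetermined torsion problem in a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Pacella, Ruiz and Sicbaldi, each simple positive Neumann eigenvalue of the base of a half-cylinder gives rise to a curve of nonflat hypographs in which the relative overdetermined torsion problem is solvable. We give a short proof. Taking $x_N/\sqrt{2u+x_N^2}$ as the vertical variable turns the problem into one explicit equation on a fixed cylinder, to which the Crandall--Rabinowitz theorem applies directly. The free boundaries are $C^{2,\alpha}$ inside the cylinder and $C^{1,\alpha}$ up to its wall. We also show that $C^{2,\alpha}$ regularity up to the wall, which the original argument asserts, holds in the plane but is false in general in higher dimension.
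\end{abstract}

\maketitle

\section{Introduction}

Serrin \cite{Se} proved that balls are the only bounded regular domains whose torsion function has constant normal derivative. In the relative version of his problem the domain lies in a container, and the overdetermined condition is imposed only on the part of the boundary which is inside the container.

Fix $\alpha\in(0,1)$ and a bounded domain $\omega\subset\R^{N-1}$, $N\ge2$, of class $C^{2,\alpha}$. Our container is $\Sigma=\omega\times(0,+\infty)$. To a positive function $v$ on $\overline\omega$ we associate the sets
\[
\Omega_v=\{(x',x_N)\in\Sigma:\ x_N<v(x')\},\qquad
\Gamma_v=\partial\Omega_v\cap\Sigma,\qquad
\widetilde\Gamma_v=\partial\Omega_v\cap\partial\Sigma,
\]
and we look for $u\in C^2(\Omega_v)\cap C^1(\overline\Omega_v)$ and $c\in\R$ such that
\begin{equation}\label{main}
\begin{cases}
\Delta u+1=0&\text{in }\Omega_v,\\
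\partial_\eta u=0&\text{on }\widetilde\Gamma_v,\\
u=0,\quad\partial_\nu u=c&\text{on }\Gamma_v .
\end{cases}
\end{equation}
Here $\eta$ and $\nu$ are the outer unit normals. Each constant $v\equiv t$ gives the trivial solution $u=(t^2-x_N^2)/2$, $c=-t$. The stability of these solutions was analyzed by Afonso, Iacopetti and Pacella \cite{AIP}, and nontrivial hypographs were then obtained by Pacella, Ruiz and Sicbaldi \cite{PRS}. Our purpose is to give a simpler proof of their theorem.

Let $0=\lambda_0<\lambda_1\le\lambda_2\le\dots$ be the Neumann eigenvalues of $-\Delta$ in $\omega$, let $\{\xi_k\}$ be a corresponding orthonormal basis of $L^2(\omega)$, and define $\beta>0$ by $\sqrt\beta\tanh\sqrt\beta=1$. We distinguish the global space $C^{2,\alpha}(\overline\omega)$ from the local space $C^{2,\alpha}(\omega)$. A curve in the latter is smooth if it is smooth in $C^{2,\alpha}(\overline{\omega'})$ for every regular $\omega'\Subset\omega$.

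\begin{theorem}\label{Tmain}
Let $\lambda_j$, $j\ge1$, be simple. There is a $C^\infty$ curve of positive functions
\[
(-\e,\e)\ni s\mapsto v(s)\in C^{2,\alpha}(\omega)\cap C^{1,\alpha}(\overline\omega)
\]
with the following properties:
\begin{enumerate}
\item $v(0)\equiv t_*:=\sqrt{\beta/\lambda_j}$;
\item $v(s)$ is not constant when $s\ne0$;
\item problem \eqref{main} has a solution in $\Omega_{v(s)}$, for some $c=c(s)$;
\item $\Gamma_{v(s)}$ meets $\partial\Sigma$ at a right angle, that is, $\partial_\eta v(s)=0$ on $\partial\omega$.
\end{enumerate}
If $N=2$, the curve can be taken smooth in $C^{2,\alpha}(\overline\omega)$.
\end{theorem}

This is Theorem 1.1 of \cite{PRS}, up to one point which must be made explicit. That paper also writes $C^{2,\alpha}(\omega)$, but it works with the norm of $C^{2,\alpha}(\overline\omega)$. For $N\ge3$ we do not prove the statement with this norm, because in general it is false.

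\begin{theorem}\label{Twall}
Let $N\ge3$, let $\omega$ be convex with positive principal curvatures, and let $\lambda_1$ be simple. Suppose that $v$ is sufficiently close to $\sqrt{\beta/\lambda_1}$ in $C^{2,\alpha}(\overline\omega)$, that $\partial_\eta v=0$ on $\partial\omega$, and that \eqref{main} has a solution in $\Omega_v$. Then $v$ is constant.
\end{theorem}

These hypotheses on $\omega$ hold for a generic small perturbation of a ball, by \cite[Example 6.4]{He}. The discrepancy with \cite{PRS} (we refer to the arXiv version) arises just after the definition of the normal derivative operator in its Section 2. There $\partial_\eta$ and $\partial_\nu$ are interchanged along the edge of $\Gamma_v$, and a term containing the curvature of $\partial\omega$ is lost.

\medskip

The argument of \cite{PRS} follows the scheme of \cite{Si,FMW1}, and was later adapted to an eigenvalue problem in \cite{LPS}. One solves a mixed problem in every hypograph, which requires regularity theory at the edge, and proves that the solution depends smoothly on $v$. One then computes the shape derivative of its Neumann data, and studies the resulting Dirichlet-to-Neumann operator. None of these steps is needed here. If $u$ solves \eqref{main}, then $2u+x_N^2$ is harmonic, and
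\[
h=\sqrt{2u+x_N^2}
\]
equals $v$ on $\Gamma_v$. So $y=x_N/h$ goes from $0$ on the base to $1$ on the free boundary, and $h$, as a function of $(x',y)$, determines both the domain and the solution. It solves an explicit local problem, whose trivial solutions are the constants and whose linearization can be read off at sight.

This is a variant of the partial hodograph transform of Dubreil-Jacotin \cite{DJ}, used for free boundary regularity in \cite{KN} and for the bifurcation of water waves in \cite{CS}. The classical transform takes $u$ itself as a variable, which is impossible here since $\partial_{x_N}u$ vanishes on the base. A different way of eliminating the boundary function, in spaces adapted to the problem, is due to Fall, Minlend and Weth \cite{FMW2}. As in \cite{PRS}, we conclude by separation of variables and the Crandall--Rabinowitz theorem.

\medskip

Section \ref{s2} contains the change of variables and Section \ref{s3} the linear analysis. Theorem \ref{Tmain} is proved in Section \ref{s4}. Section \ref{s5}, which plays no role in that proof, is devoted to Theorem \ref{Twall}.

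\section{The problem on a fixed cylinder and the associated operator}\label{s2}

Let $Q=\omega\times(0,1)$, with coordinates $(x',y)$. We write $\Gamma=\omega\times\{1\}$, which we identify with $\omega$, and $\widetilde\Gamma=\partial Q\setminus\Gamma$. Primes on differential operators refer to $x'$.

Let $h\in C^2(Q)\cap C^1(\overline Q)$ be such that $h>0$ and $J:=h+yh_y>0$ in $\overline Q$, and set $v=h(\cdot,1)$. Since $J=\partial_y(yh)$, the map $\Phi(x',y)=(x',y\,h(x',y))$ is a diffeomorphism of $\overline Q$ onto $\overline\Omega_v$. Define $u$ by
\begin{equation}\label{u}
u\circ\Phi=\tfrac12(1-y^2)\,h^2 .
\end{equation}

\begin{proposition}\label{Pchange}
Let $t>0$. The function $u$ solves \eqref{main} with $c=-t$ if and only if $\partial_\eta h=0$ on $\widetilde\Gamma$ and
\begin{align*}
P(h)&:=\operatorname{div}'(h^2\nabla'h)+\partial_y\Big(\frac{hh_y-yh^2|\nabla'h|^2}{J}\Big)=0&&\text{in }Q,\\
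B(t,h)&:=J-t^{-1}h^2\sqrt{1+|\nabla'h|^2}=0&&\text{on }\Gamma .
\end{align*}
\end{proposition}

\begin{proof}
Under $\Phi$, the derivative $\partial_{x_N}$ becomes $J^{-1}\partial_y$, and $\partial_{x_i}$ becomes $\partial_i-yh_iJ^{-1}\partial_y$ for $i<N$. The function $H=u+x_N^2/2$ satisfies $H\circ\Phi=h^2/2$, so
\[
(\nabla H)\circ\Phi=\frac hJ\,(h\nabla'h,\ h_y).
\]
Since $\partial_iJ=\partial_y(yh_i)$, we have $J\partial_if-yh_i\partial_yf=\partial_i(Jf)-\partial_y(yh_if)$ for every $f$. Taking $f=h^2h_i/J$ we obtain $J\,(\Delta H)\circ\Phi=P(h)$, and $\Delta H=\Delta u+1$.

On $\widetilde\Gamma$, the derivative $(\partial_\eta u)\circ\Phi=(\partial_\eta H)\circ\Phi$ is a positive multiple of $\partial_\eta h$. On $\Gamma$ we have $u\circ\Phi=0$ and $(\nabla u)\circ\Phi=(h^2/J)(\nabla'h,-1)$, whence $(\partial_\nu u)\circ\Phi=-(h^2/J)\sqrt{1+|\nabla'h|^2}$.
\end{proof}

We shall solve this problem in $W^{2,p}(Q)$ with $p=N/(1-\alpha)$, so that $W^{1,p}(Q)\subset C^{0,\alpha}(\overline Q)$. A weight keeps track of the additional regularity away from the wall. Place $\overline\omega$ in a large flat torus $\T$, set $S=\T\times[0,1]$, and fix $\zeta\in C^\infty(\T)$ which is positive in $\omega$ and zero elsewhere. Products with $\zeta$ or its derivatives are always extended by zero outside $\omega$. We use the Banach spaces
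\begin{align*}
X&=\{w\in W^{2,p}(Q):\ \zeta w\in C^{2,\alpha}(S),\ \ \partial_\eta w=0\text{ on }\widetilde\Gamma\},\\
Y_0&=\{f\in L^p(Q):\ \zeta f\in C^{0,\alpha}(S)\},\\
Y_1&=\{g\in W^{1-1/p,p}(\omega):\ \zeta g\in C^{1,\alpha}(\T)\},
\end{align*}
each normed by the sum of the two norms involved, and we set $Y=Y_0\times Y_1$. For $(t,w)$ near $(t_*,0)$ in $\R\times X$, let
\[
F(t,w)=\big(P(t+w),\ B(t,t+w)|_\Gamma\big).
\]

The map $F$ is $C^\infty$ with values in $Y$. Indeed, $P$, $B$ and the components of $\nabla B$, regarded as functions on $Q$, all have the form $\sum a_{ik}\partial_{ik}w+b$, where $a_{ik}$ and $b$ are smooth functions of $(t,y,w,\nabla w)$. As $X\subset C^{1,\alpha}(\overline Q)$, these coefficients depend smoothly on $(t,w)$ in $C^{0,\alpha}(\overline Q)$, and elements of this space belong to $Y_0$ and act on it as bounded multipliers. Moreover $\partial_{ik}:X\to Y_0$ is bounded, by the Leibniz rule for $\partial_{ik}(\zeta w)$. So $P$, $B$ and $\nabla B$ are smooth maps into $Y_0$. In particular $B\in W^{1,p}(Q)$ and $\zeta B\in C^{1,\alpha}(S)$ depend smoothly on $(t,w)$, and it only remains to take the trace on $\Gamma$.

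Clearly $F(t,0)=0$. Keeping only the terms linear in $w$, we find
\begin{equation}\label{L}
L_tw:=D_wF(t,0)w=\big(\Delta_tw,\ (w_y-w)|_\Gamma\big),\qquad \Delta_t:=t^2\Delta'+\partial_y^2 .
\end{equation}

\section{Study of the linearized operator}\label{s3}

The only elliptic result we need is the classical solvability of the Neumann problem in the absence of corners; see \cite{ADN}, \cite[Section 2.4]{Gr} and \cite[Theorem 6.31]{GT}.

\begin{theorem}\label{Tneu}
Let $M$ be a compact Riemannian manifold with boundary of class $C^{2,\alpha}$ and outer normal $n$. The map $w\mapsto(\Delta_Mw-w,\partial_nw)$ is an isomorphism from $W^{2,p}(M)$ onto $L^p(M)\times W^{1-1/p,p}(\partial M)$, and from $C^{2,\alpha}(M)$ onto $C^{0,\alpha}(M)\times C^{1,\alpha}(\partial M)$.
\end{theorem}

We apply it to $S$ and to $M=\overline\omega\times(\R/2\Z)$, with the flat metric whose Laplacian is $\Delta_t$. Both are diffeomorphic to closures of domains in $\R^N$.

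\begin{proposition}\label{Pfred}
The operator $L_t:X\to Y$ is Fredholm of index zero.
\end{proposition}

\begin{proof}
By the Sobolev and Arzel\`a--Ascoli theorems, $L_t$ is a compact perturbation of $Aw=(\Delta_tw-w,\ w_y|_\Gamma)$. So it suffices to show that $A$ is bijective. Injectivity follows on multiplying by $w$ and integrating by parts.

Given $(f,g)\in Y$, extend $f$ to $L^p(S)$ and $g$ to $W^{1-1/p,p}(\T)$. Let $w_0\in W^{2,p}(S)$ solve
\[
\Delta_tw_0-w_0=f,\qquad\partial_yw_0(\cdot,1)=g,\qquad\partial_yw_0(\cdot,0)=0 .
\]
The extension $V$ of $\nabla'w_0|_Q$ which is even and $2$-periodic in $y$ belongs to $W^{1,p}(M)$. Hence there is a unique $w_1\in W^{2,p}(M)$ with $\Delta_tw_1-w_1=0$ and $\partial_\eta w_1=V\cdot\eta$ on $\partial M$. By uniqueness $w_1$ is even in $y$, so $\partial_yw_1=0$ for $y=0,1$. Thus $w=w_0-w_1$ satisfies $Aw=(f,g)$ and $\partial_\eta w=0$ on $\widetilde\Gamma$. Finally, $\zeta w\in W^{2,p}(S)$ satisfies
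\[
(\Delta_t-1)(\zeta w)=\zeta f+t^2(2\nabla'\zeta\cdot\nabla'w+w\Delta'\zeta)\in C^{0,\alpha}(S),
\]
and its Neumann data $\zeta g$ and $0$ are in $C^{1,\alpha}(\T)$. The two parts of Theorem \ref{Tneu} give $\zeta w\in C^{2,\alpha}(S)$, that is, $w\in X$.
\end{proof}

\begin{proposition}\label{Pker}
Let $\lambda_j$ be simple and $\phi=\xi_j(x')\cosh(\sqrt\beta\,y)$. Then
\[
\operatorname{Ker}L_{t_*}=\R\phi,\qquad
\operatorname{Im}L_{t_*}=\Big\{(f,g)\in Y:\ \int_Qf\phi=\int_\Gamma g\phi\Big\}.
\]
\end{proposition}

\begin{proof}
Clearly $\phi\in X$ and $L_{t_*}\phi=0$. If $L_{t_*}w=0$, the coefficients $w_k(y)=\int_\omega w\,\xi_k\,dx'$ satisfy
\[
w_k''=\sigma_k^2w_k,\qquad w_k'(0)=0,\qquad w_k'(1)=w_k(1),\qquad\text{where }\sigma_k=t_*\sqrt{\lambda_k}.
\]
Hence $w_k=a_k\cosh(\sigma_ky)$ with $a_k(\sigma_k\tanh\sigma_k-1)=0$. So $a_k=0$ unless $\sigma_k=\sqrt\beta$, that is, unless $k=j$. This identifies the kernel. By Green's formula the image is contained in the stated hyperplane, and by Proposition \ref{Pfred} it has codimension one.
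\end{proof}

\section{The bifurcation argument and the proof of Theorem \ref{Tmain}}\label{s4}

We use the smooth form of the theorem of Crandall and Rabinowitz \cite{CR}.

\begin{theorem}\label{TCR}
Let $X,Y$ be Banach spaces and let $F$ be a $C^\infty$ map from a neighborhood of $(t_*,0)\in\R\times X$ to $Y$, with $F(t,0)=0$. Set $L_t=D_wF(t,0)$. Suppose that $\operatorname{Ker}L_{t_*}=\R\phi\neq\{0\}$, that $\operatorname{Im}L_{t_*}$ has codimension one, and that $\partial_tL_t\phi|_{t=t_*}\notin\operatorname{Im}L_{t_*}$. Then there is a $C^\infty$ curve $(-\e,\e)\ni s\mapsto(t(s),z(s))\in\R\times X$ such that
\[
t(0)=t_*,\qquad z(0)=\phi,\qquad F(t(s),s\,z(s))=0,
\]
and $z(s)-\phi$ lies in a fixed closed complement of $\R\phi$. Every zero $(t,w)$ of $F$ near $(t_*,0)$ with $w\ne0$ has the form $(t(s),s\,z(s))$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{Tmain}]
By \eqref{L} we have $\partial_tL_t\phi|_{t=t_*}=(-2t_*\lambda_j\phi,0)$. This pair is not in the image described in Proposition \ref{Pker}, since $\int_Q\phi^2>0$. So Theorem \ref{TCR} applies. Set $h(s)=t(s)+s\,z(s)$ and $v(s)=h(s)(\cdot,1)$, and reduce $\e$ so that $h$ and $J$ stay positive.

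The curve $v(s)$ is smooth in $C^{1,\alpha}(\overline\omega)$ because $X\subset C^{1,\alpha}(\overline Q)$, and in $C^{2,\alpha}(\omega)$ because $\zeta>0$ in $\omega$. Property (1) is clear. Since $z(s)(\cdot,1)\to\cosh(\sqrt\beta)\,\xi_j$ uniformly and $\xi_j$ is not constant, (2) holds for small $\e$. Proposition \ref{Pchange} gives (3), with $c(s)=-t(s)$. The condition $\partial_\eta h(s)=0$ on the wall extends by continuity to $\partial\omega\times\{1\}$, which gives (4).

If $N=2$ and $\omega=(0,\ell)$, take instead $\T=\R/2\ell\Z$. Let $X$ and $Y$ consist of the elements of $\{w\in C^{2,\alpha}(S):w_y(\cdot,0)=0\}$ and of $C^{0,\alpha}(S)\times C^{1,\alpha}(\T)$ which are even in $x'$. The map $F$ preserves evenness, Proposition \ref{Pfred} is immediate from Theorem \ref{Tneu}, and the rest is unchanged. This gives a smooth curve in $C^{2,\alpha}(\overline\omega)$.
\end{proof}

\section{Regularity at the wall and the proof of Theorem \ref{Twall}}\label{s5}

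Let $j=1$. Suppose, for a contradiction, that there are nonconstant functions $v_n\to t_*$ in $C^{2,\alpha}(\overline\omega)$, with $\partial_\eta v_n=0$ on $\partial\omega$, for which \eqref{main} has solutions $(u_n,c_n)$.

\medskip

\emph{Step 1: regularity of $u_n$.} Results of this kind are known (see \cite{LS}), but we include the argument. Let
\[
Z=\{\psi\in C^{2,\alpha}(\overline Q):\ \psi=0\text{ on }\Gamma,\ \ \partial_\eta\psi=0\text{ on }\widetilde\Gamma\}.
\]
We claim that $\Delta_{t_*}:Z\to C^{0,\alpha}(\overline Q)$ is an isomorphism. It is injective by integration by parts. Given $f$, extend it to a $C^{0,\alpha}$ function on $\T\times[-1,1]$, even in $y$, and let $\psi_0\in C^{2,\alpha}$ solve $\Delta_{t_*}\psi_0=f$ there with zero Dirichlet data. On $\partial\omega\times[-1,1]$ the function $q=\partial_\eta\psi_0$ is $C^{1,\alpha}$, is even in $y$, and vanishes for $y=\pm1$. Its extension by $q(x',y+2)=-q(x',y)$ is therefore $C^{1,\alpha}$ on $\partial\omega\times(\R/4\Z)$ and has zero mean. Let $\psi_1\in C^{2,\alpha}(\overline\omega\times(\R/4\Z))$ be the solution with zero mean of $\Delta_{t_*}\psi_1=0$, $\partial_\eta\psi_1=q$. It has the symmetries of $q$, so $\psi_0-\psi_1\in Z$, and the claim follows.

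Now pull back by $(x',y)\mapsto(x',v_n(x')y)$. The Neumann condition is preserved, because $\partial_\eta v_n=0$. The Laplacian becomes an operator $Z\to C^{0,\alpha}(\overline Q)$ which converges in norm to $t_*^{-2}\Delta_{t_*}$, and so is invertible for large $n$. Since the mixed problem in $\Omega_{v_n}$ has only one solution, we conclude that
\[
\psi_n(x',y):=u_n(x',v_n(x')y)\longrightarrow\tfrac12t_*^2(1-y^2)\quad\text{in }C^{2,\alpha}(\overline Q).
\]

\emph{Step 2: these solutions lie on the branch.} The functions $k_n=(2\psi_n+y^2v_n^2)^{1/2}$ converge to $t_*$ in $C^{2,\alpha}(\overline Q)$ and equal $v_n$ on $\Gamma$. So $\Psi_n(x',y)=(x',yv_n/k_n)$ is, for large $n$, a diffeomorphism of $\overline Q$ which tends to the identity in $C^{2,\alpha}$. Therefore $h_n=k_n\circ\Psi_n^{-1}\to t_*$ in $C^{2,\alpha}(\overline Q)$. By construction $h_n(\cdot,1)=v_n$, and $h_n$ and $u_n$ are related by \eqref{u}. Also $t_n:=-c_n\to t_*$, by Step 1.

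By Proposition \ref{Pchange}, $(t_n,h_n-t_n)$ is a nontrivial zero of $F$, and it tends to $(t_*,0)$ in $\R\times X$. Theorem \ref{TCR} gives $h_n=t_n+s_nz(s_n)$ with $0\ne s_n\to0$. Hence
\begin{equation}\label{lim}
\nabla v_n/s_n\to\cosh(\sqrt\beta)\,\nabla\xi_1\quad\text{uniformly on }\overline\omega .
\end{equation}

\emph{Step 3: a compatibility condition on the edge.} Let $h=h_n\in C^2(\overline Q)$, and let $\II(\tau,\tau)=\tau\cdot D_\tau\eta$ be the second fundamental form of $\partial\omega$. On the wall we have $\eta\cdot\nabla'h=0$. Differentiating this relation in $y$, and in the tangent direction $\nabla'h$, gives the classical identities
\[
\partial_\eta h_y=0,\qquad\partial_\eta|\nabla'h|^2=-2\,\II(\nabla'h,\nabla'h).
\]
In particular $\partial_\eta J=0$. Applying $\partial_\eta$ to the equation $B(t_n,h)=0$ at the points of $\partial\omega\times\{1\}$, we obtain
\[
\II(\nabla v_n,\nabla v_n)=0\quad\text{on }\partial\omega .
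\]
Since $\II$ is definite, $\nabla v_n=0$ on $\partial\omega$. By \eqref{lim}, $\nabla\xi_1=0$ on $\partial\omega$ as well.

\medskip

\emph{Step 4: conclusion.} As $N\ge3$, the boundary $\partial\omega$ is connected, so $\xi_1$ is constant on it. Therefore each $f=\partial_i\xi_1$ has zero mean in $\omega$. Moreover $f$ vanishes on $\partial\omega$ and solves $-\Delta f=\lambda_1f$, so that $\int_\omega|\nabla f|^2=\lambda_1\int_\omega f^2$. By the variational characterization and the simplicity of $\lambda_1$, the function $f$ is a multiple of $\xi_1$. Thus $\nabla\xi_1=\xi_1a$ for a constant vector $a$, and $\xi_1=Ce^{a\cdot x'}$. This is impossible, since $\xi_1$ changes sign. \qed

\end{document}
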